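\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[mathscr]{eucal}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\Lm{\mathscr{L}}
\newcommand\Tm{\mathscr{T}}
\newcommand\HFKm{\mathrm{HFK}^-}
\newcommand\HFKh{\widehat{\mathrm{HFK}}}
\newcommand\HFLm{\mathrm{HFL}^-}
\newcommand\HFLh{\widehat{\mathrm{HFL}}}
\newcommand\alphas{\boldsymbol{\alpha}}
\newcommand\betas{\boldsymbol{\beta}}
\newcommand\F{\mathbb F}
\newcommand\Xs{\mathbb X}
\newcommand\Os{\mathbb O}
\newcommand\HD{\mathcal H}
\newcommand\Mh{\widehat{\mathcal M}}
\newcommand\x{\mathbf x}
\newcommand\y{\mathbf y}

\begin{document}

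\title[A short proof that LOSS = GRID]{A short proof of the equivalence of
Legendrian and transverse invariants in knot Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Knot Floer homology contains two invariants of transverse knots in the standard
contact 3-sphere, one defined from grid diagrams and one from open books.
Baldwin, Vela-Vick and V\'ertesi proved that they agree by way of a third
invariant, defined from braids. We give a shorter proof which needs no third
invariant. We make the knot part of the binding of an open book, and recover
both invariants from the generator in the top Alexander grading of the link
Floer homology of that binding.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Legendrian and transverse knots are not classified by their knot types and
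classical invariants, and knot Floer homology supplies some of the most effective
means of telling them apart. Ozsv\'ath, Szab\'o and Thurston \cite{OST} used grid
diagrams to assign a class $\lambda(L)\in\HFKm(-S^3,L)$ to each oriented
Legendrian knot $L\subset(S^3,\xi_{std})$. Lisca, Ozsv\'ath, Stipsicz and Szab\'o
\cite{LOSS} obtained another class $\Lm(L)$ by placing $L$ on a page of an open
book. Each class is defined up to bigraded isomorphism and depends only on the
transverse pushoff $K$ of $L$, so one writes $\theta(K)=\lambda(L)$ and
$\Tm(K)=\Lm(L)$. These are known as the GRID and LOSS invariants.

The first construction lends itself to computation and the second to geometric
arguments, so it is valuable to know that they give the same answer. This is a
theorem of Baldwin, Vela-Vick and V\'ertesi \cite{BVV}, and our purpose is to
prove it more simply. Throughout, $\F=\mathbb Z/2\mathbb Z$.

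\begin{theorem}\label{thm:trans}
For every transverse knot $K\subset(S^3,\xi_{std})$, some automorphism of the
bigraded $\F[U]$-module $\HFKm(-S^3,K)$ carries $\Tm(K)$ to $\theta(K)$.
\end{theorem}

Applying this to a transverse pushoff gives the Legendrian statement.

\begin{theorem}\label{thm:leg}
For every oriented Legendrian knot $L\subset(S^3,\xi_{std})$, some automorphism
of the bigraded $\F[U]$-module $\HFKm(-S^3,L)$ carries $\Lm(L)$ to $\lambda(L)$.
\end{theorem}

\begin{remark}\label{rem:hat}
Both theorems also hold for the invariants in $\HFKh$; see Section
\ref{sec:lossgrid}.
\end{remark}

The proof in \cite{BVV} constructs a third invariant, BRAID, and establishes its
invariance using Pavelescu's Alexander and Markov theorems for open books. After
identifying LOSS with BRAID, it describes both BRAID and GRID in terms of the
filtration induced by a braid axis. This takes an induction on Maslov gradings,
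the grading formula for $\Tm$, a special grid diagram and several counts of
holomorphic triangles. Tovstopyat-Nelip \cite{TN1,TN2} developed the method for
other open books and for lens spaces. Every proof that we know of passes through
BRAID.

Our argument runs as follows. Extend $K$ to the binding
$J=K\cup B_1\cup\dots\cup B_m$ of an open book supporting $\xi_{std}$, with
$m\geq1$. The link Floer homology of $J$ is a module over $\F[U,V_1,\dots,V_m]$.
Because $J$ is fibered, there is exactly one nonzero class $\gamma$ in its top
Alexander grading. Consider the image $\bar\gamma$ of this class in the
$\F[U]$-module
\begin{equation}\label{eqn:Q}
Q=\HFLm(-S^3,J)/(V_1-1,\dots,V_m-1).
\end{equation}
Call two elements of $\F[U]$-modules \emph{equivalent} if each is the image of
the other under some module homomorphism. We show that $\Tm(K)$ and $\theta(K)$
are both equivalent to $\bar\gamma$. In each case we extend the defining cycle
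to a cycle in a diagram for $J$. A single lemma on erasing basepoints shows that
setting $V_j=1$ returns a class equivalent to the original one, and the extended
cycle represents $\gamma$ because of its Alexander grading. Elementary algebra
then turns the equivalence into an automorphism.

Thus none of the steps from \cite{BVV} listed above is needed. Besides the
foundations of link Floer homology and of the two invariants, we use the theorem
on fibered links just mentioned and the fact, also used in \cite{BVV}, that $K$
is a binding component with a Legendrian approximation on the page. These results
all predate \cite{BVV} and are stated in Section \ref{sec:prelim}.

The idea of recognizing both invariants as one extremal class of an auxiliary
link is due to \cite{BVV}, and goes back to Ozsv\'ath and Szab\'o's definition of
the contact class \cite{OS1}. The invariants of bindings were studied by
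Vela-Vick \cite{Ve} and by Etnyre and Vela-Vick \cite{EV}. The diagram in Section
\ref{sec:loss} uses the finger move of Honda, Kazez and Mati\'c \cite{HKM}, and
the computation of its Alexander grading follows \cite{BVV,HP,BV,TN1}. The
sources of the ideas in Section \ref{sec:free} are given there.

\subsection*{Organization}
Section \ref{sec:prelim} fixes conventions and states the results we quote.
Section \ref{sec:free} contains three lemmas on equivalent classes. We compare
$\bar\gamma$ with $\Tm(K)$ in Section \ref{sec:loss} and with $\theta(K)$ in
Section \ref{sec:grid}, and conclude in Section \ref{sec:lossgrid}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec:prelim}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We use the orientation conventions of \cite{BVV}. We always write $X$ for a
basepoint that disks must avoid and $O$ for a basepoint recorded by a variable.

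\subsection{Link Floer Homology}\label{sub:hfl}
By a \emph{diagram} we mean a tuple $\HD=(\Sigma,\alphas,\betas,\Xs,\Os)$, where
$(\Sigma,\alphas,\betas)$ is a Heegaard diagram of a 3-sphere and $\Xs,\Os$ are
disjoint finite subsets of $\Sigma-\alphas-\betas$, such that
\begin{itemize}
\item each component of $\Sigma-\alphas$ and of $\Sigma-\betas$ is planar and
contains exactly one point of $\Xs$;
\item each nonzero integer combination of these components which vanishes at
every point of $\Xs$ has multiplicities of both signs.
\end{itemize}
For now there is no condition on $\Os$. The complex $C(\HD)$ is freely generated
over $\F[U_O:O\in\Os]$ by $\mathbb T_\alpha\cap\mathbb T_\beta$, with differential
\begin{equation}\label{eqn:d}
\partial\y=\sum_{\y'}\ \sum_{\substack{\phi\in\pi_2(\y,\y'),\ \mu(\phi)=1\\
n_X(\phi)=0\ \forall X\in\Xs}}\#\Mh(\phi)\prod_{O\in\Os}U_O^{n_O(\phi)}\cdot\y'.
\end{equation}
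We count curves in Lipshitz's cylindrical model \cite{Li}. Only classes with
nonnegative domains contribute, and the second condition above ensures that
finitely many of these have given multiplicities at $\Xs$. Note that erasing a
basepoint $O$ amounts to setting $U_O=1$.

The part of the boundary of a domain from $\y$ to $\y'$ that lies on the first
family of curves is a 1-chain with boundary $\y'-\y$. Call a quadrant at an
intersection point $c$ \emph{outgoing} if its oriented boundary leaves $c$ along
the first family, and \emph{incoming} otherwise. Opposite quadrants have the same
type. If $n_{out}$ and $n_{in}$ denote the sums of the multiplicities in the
quadrants of each type, then
\begin{equation}\label{eqn:corner}
n_{out}(\phi)-n_{in}(\phi)=[c\in\y]-[c\in\y']
\qquad\text{for }\phi\in\pi_2(\y,\y'),
\end{equation}
where a bracket is $1$ if the statement inside it holds and $0$ if not.

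The proof that $\partial^2=0$ in link Floer homology rests on the following count
of the ends of an index two moduli space. The nonzero terms come from boundary
degenerations; see \cite[Theorem 5.5]{OS2} and \cite[Section 2]{Ze2}.

\begin{theorem}[Ozsv\'ath--Szab\'o]\label{thm:ends}
Suppose that $|\Xs|\geq2$, and that $\psi\in\pi_2(\y,\y')$ has index two and has
multiplicity zero at some point of $\Xs$. Then
\[
\sum_{\substack{\phi_1*\phi_2=\psi\\ \mu(\phi_1)=\mu(\phi_2)=1}}
\#\Mh(\phi_1)\cdot\#\Mh(\phi_2)
\]
is odd if and only if $\y=\y'$ and the domain of $\psi$ is a component of
$\Sigma-\alphas$ or of $\Sigma-\betas$.
\end{theorem}

If $\Os$ satisfies the same two conditions as $\Xs$, then $\HD$ \emph{encodes} an
oriented link $J=J_1\cup\dots\cup J_\ell$. It runs from $\Xs$ to $\Os$ in the
handlebody of the first family of curves and returns in the other handlebody.
There are Alexander gradings $A_1,\dots,A_\ell$, where $A_i(\y)-A_i(\y')$ is the
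total multiplicity of any $\phi\in\pi_2(\y,\y')$ at the $X$'s on $J_i$ minus that
at the $O$'s on $J_i$. A variable on $J_i$ lowers $A_i$ by one and preserves the
other $A_j$. Two variables on the same component are chain homotopic, by a
homotopy linear in all the variables. As a graded module over a polynomial ring
with one variable per component, $H_*(C(\HD))$ is an invariant $\HFLm$ of the
link \cite{OS2,MOS,MOST}. For a knot it is the finitely generated bigraded
$\F[U]$-module $\HFKm$, whose quotient by its torsion is $\F[U]$.

Setting one variable on each component to zero gives a complex $\widehat C$ with
homology $\HFLh$. We call $A=\sum A_i$ simply the Alexander grading, and normalize
it so that $\HFLh$ is symmetric about zero. The next result is
\cite[Propositions 2.1 and 2.2]{Ni}, restated for $\HFLh$ using
\cite[Theorem 1.1]{OS2}; the case of knots is due to \cite{OS1}.

\begin{theorem}[Ozsv\'ath--Szab\'o, Ni]\label{thm:fibered}
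Let $J$ be a fibered link with $\ell$ components and fiber $S$, and put
$a=(\ell-\chi(S))/2$. Then $\HFLh$ vanishes in Alexander gradings above $a$ and
has dimension one in Alexander grading $a$.
\end{theorem}

The same is then true of $\HFLm$. Indeed, filter the part of $C(\HD)$ in
Alexander grading $s\geq a$ by powers of the ideal generated by the chosen
variables. The filtration is finite. Its first quotient is the part of
$\widehat C$ in grading $s$, and its other quotients are sums of parts of
$\widehat C$ in higher gradings, which are acyclic. We write $\gamma$ for the
nonzero element of $\HFLm$ in Alexander grading $a$.

\subsection{The GRID Invariants}\label{sub:grid}
A toroidal grid $G$ with one $X$ and one $O$ in each row and column determines an
oriented Legendrian link, and every Legendrian link type arises in this way. Let
$J$ be its transverse pushoff. With $\alphas$ the vertical circles and $\betas$
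the horizontal ones, $(-T^2,\alphas,\betas,\Xs,\Os)$ is a diagram encoding
$J\subset-S^3$, which we also call $G$. Its outgoing quadrants point northeast
and southwest. The northeast corners of the squares marked $X$ form a cycle
$\x^+$, and $\theta(J)=[\x^+]$. We need three facts from
\cite[Sections 5--7]{OST}.
\begin{enumerate}
\item[(G1)] If $J$ has $\ell$ components, then $A(\x^+)=(sl(J)+\ell)/2$.
\item[(G2)] If $J$ is a knot, then $\theta(J)$ is not $U$-torsion.
\item[(G3)] A commutation induces a chain map, linear in all the variables, which
takes $\x^+$ to $\x^+$.
\end{enumerate}
Here a \emph{commutation} exchanges two adjacent columns whose pairs of markings
lie in four distinct rows and do not interleave, or does the same to two rows.

\subsection{The LOSS Invariants}\label{sub:loss}
Let $(S,\varphi)$ be an open book supporting $\xi_{std}$, with pages $S_t$, and
let $L$ be an oriented Legendrian knot which is homologically essential on a
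page. Choose disjoint arcs $a_1,\dots,a_k$ cutting $S$ into a disk, such that $L$
crosses $a_1$ once and misses the others. Let $b_i$ be a pushoff of $a_i$ whose
endpoints have moved forward along $\partial S$ and which crosses $a_i$ at a
single point $x_i$. Thus $a_i$ and $b_i$ bound a \emph{strip} made of two thin
triangles. On $\Sigma=S_{1/2}\cup-S_0$, put
\[
\alpha_i=(a_i\times\{1/2\})\cup(a_i\times\{0\}),\qquad
\beta_i=(b_i\times\{1/2\})\cup(\varphi(b_i)\times\{0\}).
\]
Place $X_0$ in the complement of the strips in $S_{1/2}$, which is connected.
Place $O_0$ in the triangle of the first strip which $L$, when isotoped through
it, enters across $a_1$ and leaves across $b_1$. The diagram
$\HD_L=(\Sigma,\betas,\alphas,\{X_0\},\{O_0\})$, whose first family is $\betas$,
encodes $L\subset-S^3$. The points $x_i\in S_{1/2}$ form a cycle $\x_L$, and
$\Lm(L)=[\x_L]$. Up to bigraded isomorphism this class is independent of all
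choices, and it is nonzero \cite[Theorems 1.1 and 1.2]{LOSS}.

The oriented boundary of a thin triangle runs along $\partial S$ from $a_i$ to
$b_i$, and so leaves $x_i$ along $a_i$. The triangles are therefore incoming, and
both outgoing quadrants at $x_i$ lie in the region of $X_0$.

\subsection{Transverse Knots and Open Books}
The binding of a supporting open book with page $S$ is a transverse link with
self-linking number $-\chi(S)$. We also use the following.

\begin{proposition}[Baker--Etnyre--Van Horn-Morris, Vela-Vick]\label{prop:binding}
Up to transverse isotopy, every transverse knot $K$ is a binding component of a
supporting open book with disconnected binding. The curve on the page which is
parallel to $K$ and oriented like $K$ is realized by a Legendrian knot $L$ with
transverse pushoff $K$.
\end{proposition}

That $K$ is a binding component is \cite[Lemma 6.5]{BEV}. One positive
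stabilization along a boundary-parallel arc then gives the rest
\cite[Lemma 3.1]{Ve}; see also the proof of \cite[Lemma 3.2]{EV}.

From now on we fix $K\subset(S^3,\xi_{std})$ and such an open book $(S,\varphi)$.
Its binding is $J=K\cup B$, where $B=B_1\cup\dots\cup B_m$. We write $U$ for the
variable of $K$ and $V_j$ for that of $B_j$, and define $Q$ and $\bar\gamma$ as in
\eqref{eqn:Q}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Equivalent Classes and Free Basepoints}\label{sec:free}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Given $\F[U]$-modules $M,M'$ and elements $v\in M$, $v'\in M'$, write
$(M,v)\sim(M',v')$ if there are homomorphisms $f:M\to M'$ and $g:M'\to M$ with
$f(v)=v'$ and $g(v')=v$. The maps need not respect any grading. This is an
equivalence relation, and it preserves the properties of being nonzero and of
being nontorsion. Our first lemma, a variant of Fitting's lemma, explains why it
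is enough for us.

\begin{lemma}\label{lem:algebra}
Let $M$ be a finitely generated bigraded $\F[U]$-module with
$M/\mathrm{Tors}\cong\F[U]$, and let $v,v'$ be homogeneous nontorsion elements.
If $(M,v)\sim(M,v')$, then a bigraded automorphism of $M$ takes $v$ to $v'$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:algebra}]
The maps $f$ and $g$ descend to $M/\mathrm{Tors}$, so the images of $v$ and $v'$
there divide each other. Hence $v$ and $v'$ have the same bigrading, and we may
replace $f$ and $g$ by their components of degree zero. As $M$ has only finitely
many endomorphisms of degree zero, $e=(gf)^N$ and $e'=(fg)^N$ are idempotent for
some $N\geq1$. Then $v\in eM$, and $f:eM\to e'M$ is an isomorphism with inverse
$g(fg)^{N-1}$. Now
\[
eM\oplus\ker e=M=e'M\oplus\ker e'.
\]
The graded cyclic summands of a finitely generated bigraded $\F[U]$-module are
unique up to isomorphism, so $\ker e\cong\ker e'$ as bigraded modules. Take the
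direct sum of such an isomorphism with $f|_{eM}$.
\end{proof}

In every diagram below, $U$ is the variable of one fixed $O$ on $K$, which is
never erased. For a cycle $\x\in C(\HD)$ we abbreviate $(H_*(C(\HD)),[\x])$ to
$(\HD,\x)$. The next two lemmas let us erase first the $O$'s and then the $X$'s
of $B$.

\begin{lemma}\label{lem:eraseO}
Suppose $\HD$ encodes $J\subset-S^3$, and form $\HD^\circ$ by erasing the $O$'s on
$B$. If $\x\in C(\HD)$ is a cycle and $v$ is the image of $[\x]$ in $Q$, then
$(Q,v)\sim(\HD^\circ,\x)$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:eraseO}]
Up to quasi-isomorphism, setting a variable $V$ equal to $1$ replaces a free
complex by the mapping cone of $V-1$. Do this first for one variable $V_j$ on each
$B_j$ in turn. At the $j$th step the grading $A_j$ is still defined and $V_j$
lowers it, so $V_j-1$ is injective on homology and the new homology is its
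cokernel. After $m$ steps we have reached $(Q,v)$. Any remaining variable $V$ on
$B$ is now homotopic to $1$. The cone of $V-1$ therefore splits, and setting $V=1$
induces a split injection on homology. This does not change the equivalence class.
\end{proof}

Call $X\in\Xs$ \emph{free} if neither its component of $\Sigma-\alphas$ nor its
component of $\Sigma-\betas$ contains an $O$.

\begin{lemma}\label{lem:eraseX}
Suppose the two outgoing quadrants at an intersection point $c$ of $\HD$ lie in
the regions of distinct basepoints $X,X'\in\Xs$, and that $X$ is free. Form $\HD'$
by erasing $X$ and the two curves through $c$. Then $\y\mapsto\y\cup\{c\}$ defines
a chain map $C(\HD')\to C(\HD)$ with a left homotopy inverse. In particular,
$(\HD',\x)\sim(\HD,\x\cup\{c\})$ for every cycle $\x$.
\end{lemma}

The inclusion is the map associated to a contact 2-handle \cite{JZ}. The identity
\eqref{eqn:homotopy} below is a case of the relation between the basepoint and
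relative homology actions studied by Zemke \cite{Ze1}. We derive what we need
directly.

\begin{proof}[Proof of Lemma \ref{lem:eraseX}]
Erasing either curve merges the planar components containing $X$ and $X'$, and
these two points lie in a single region of $\HD'$. It follows that $\HD'$ is a
diagram. Choose points $p,q$ in the two incoming quadrants at $c$. For
$\phi\in\pi_2(\y,\y')$ with $n_{X'}(\phi)=0$, equation \eqref{eqn:corner} reads
\begin{equation}\label{eqn:local}
n_X(\phi)-n_p(\phi)-n_q(\phi)=[c\in\y]-[c\in\y'].
\end{equation}

Let $I\subset C(\HD)$ be spanned by the generators containing $c$. If $c\in\y$ and
$\phi$ contributes to $\partial\y$, then \eqref{eqn:local} forces $c\in\y'$ and
$n_p(\phi)=n_q(\phi)=0$. So $I$ is a subcomplex. Moreover, the domain of $\phi$
vanishes near $c$, so a holomorphic representative consists of the trivial strip
over $c$ together with a curve counted in $C(\HD')$. Conversely, a curve counted
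in $C(\HD')$ misses the region of $X'$, which contains $c$, so the trivial strip
may be added to it. Using the same generic almost complex structure for both
diagrams, we conclude that $C(\HD')\cong I$.

For $k=0,1$, define $\partial_k$ by the formula \eqref{eqn:d}, but with the
condition $n_X(\phi)=k$ at our free basepoint. The other points of $\Xs$ are still
avoided, so $\partial_0=\partial$. Define $\delta_k$ in the same way as
$\partial_k$, with each term multiplied by $n_p(\phi)$. We claim that
\begin{gather}
\partial\partial_1+\partial_1\partial=0,\qquad
\partial\delta_0+\delta_0\partial=0,\label{eqn:chain}\\
\delta_0\partial_1+\partial_1\delta_0+\partial\delta_1+\delta_1\partial
=\mathrm{id}.\label{eqn:homotopy}
\end{gather}
To see this, sum Theorem \ref{thm:ends} over the index two classes $\psi$ which
avoid $\Xs-\{X\}$, each with its monomial $\prod U_O^{n_O(\psi)}$. For the first
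identity, use the classes with $n_X(\psi)=1$. The two components containing $X$
each contribute $\mathrm{id}$, because $X$ is free, and they cancel. For the
second, use those with $n_X(\psi)=0$, weighted by
$n_p(\psi)=n_p(\phi_1)+n_p(\phi_2)$. No component contributes. For the third, use
those with $n_X(\psi)=1$ and the same weight. The quadrant of $p$ meets that of
$X$ across one curve and that of $X'$ across the other, so exactly one of the two
components containing $X$ contains $p$. This proves the claim.

By \eqref{eqn:local}, a class contributing to $\delta_0$ has $c\notin\y$ and
$c\in\y'$, while a class contributing to $\delta_1$ with $c\in\y$ has $c\in\y'$.
That is,
\[
\delta_0(C(\HD))\subset I,\qquad\delta_0(I)=0,\qquad\delta_1(I)\subset I.
\]
Hence $\delta_0\partial_1:C(\HD)\to I$ is a chain map by \eqref{eqn:chain}, and its
restriction to $I$ is homotopic to the identity of $I$ by \eqref{eqn:homotopy}.
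\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A Reformulation of the LOSS Invariant}\label{sec:loss}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Here we prove the following by adding $B$ to the diagram that defines $\Tm(K)$.

\begin{proposition}\label{prop:loss}
$(\HFKm(-S^3,K),\Tm(K))\sim(Q,\bar\gamma)$.
\end{proposition}

Let $L$ be as in Proposition \ref{prop:binding}. Choose $a_1$ to run from $K$ to
$B$, and the other $a_i$ to have both ends on $B$. Then $O_0$ lies in the thin
triangle adjacent to $K$, and we may slide $X_0$ and $O_0$ within their regions
onto $K\subset\Sigma$. They divide $K$ into an oriented arc $\sigma_0$ from $X_0$
to $O_0$ which misses the $\beta$ curves, and an oriented arc $\tau_0$ from $O_0$
to $X_0$ which misses the $\alpha$ curves.

We arrange the same picture near each $B_j$ by isotoping the monodromy. Take a
collar $B_j\times[0,1]\subset S$ of $B_j=B_j\times\{0\}$ on which $\varphi$ is the
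identity and the arcs $a_i,b_i$ are vertical. Pick $p_j\in B_j$ outside the strips.
Let $f_r$, $r\in[0,1]$, be a compactly supported isotopy of the oriented interval
$B_j-\{p_j\}$ which is the identity for $r$ near $0$ and $1$, and for which
$f_{1/2}$ moves all endpoints of the $b_i$ beyond all endpoints of the $a_i$. The
map $h(x,r)=(f_r(x),r)$ is isotopic to the identity relative to the boundary of
the collar, by linear interpolation. We may therefore replace $\varphi$ by
$h\circ\varphi$ in forming $\HD_L$.

Let $B_j'$ be the circle $B_j\times\{1/2\}$ in $S_0$, oriented like $B_j$, and let
$X_j=(p_j,1/2)$. Starting from $X_j$, this circle meets first $\alpha$ curves and
then $\beta$ curves. Put $O_j$ between the two groups. Now $B_j'$ is also the union
of an arc $\sigma_j$ from $X_j$ to $O_j$ missing the $\beta$ curves and an arc
$\tau_j$ from $O_j$ to $X_j$ missing the $\alpha$ curves. Let $P\subset\Sigma$ be
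the union of $S_{1/2}$ with the annuli $B_j\times[0,1/2]\subset S_0$. Its oriented
boundary $K\cup B_1'\cup\dots\cup B_m'$ is isotopic to $J$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.6]
\fill[gray!12] (-1.5,0) rectangle (4.5,1.1);
\draw[dashed] (-1.5,0)--(4.5,0);
\draw[->] (2.05,0)--(2.2,0);
\draw[dotted] (-1.5,-1)--(-1.5,1.1) (4.5,-1)--(4.5,1.1);
\draw[red,thick] (1.2,-1)--(1.2,1.1) (1.8,-1)--(1.8,1.1);
\draw[blue,thick] (-1.1,-1)--(-1.1,1.1) (4.1,-1)--(4.1,1.1);
\draw[blue,thick] (1.5,0) ellipse (2 and 0.6);
\draw[red,thick] (-1.5,-0.6) arc (-90:90:2 and 0.6);
\draw[red,thick] (4.5,0.6) arc (90:270:2 and 0.6);
\fill (0,0) circle (0.025) node[below,inner sep=2pt] {\scriptsize $X_j$};
\fill (3,0) circle (0.025) node[below,inner sep=2pt] {\scriptsize $O_j$};
\fill (0,0.397) circle (0.045) node[above] {\small $c_j$};
\node at (3,0.9) {\small $P$};
\node at (0.82,0.15) {\scriptsize $B_j'$};
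\node[red] at (-0.55,-0.72) {\small $\alpha_j'$};
\node[blue] at (0.6,-0.72) {\small $\beta_j'$};
\node[red] at (1.5,-0.9) {\small $\alpha$};
\node[blue] at (3.93,-0.9) {\small $\beta$};
\end{tikzpicture}
\caption{The diagram $\HD_J$ near $B_j'$. The dotted sides are identified, and the
region above $c_j$ contains $X_0$.}
\label{fig:binding}
\end{figure}

For $j=1,\dots,m$, let $D_j$ and $E_j$ be thin disk neighborhoods of $\sigma_j$
and $\tau_j$ which overlap in a bigon around $X_j$ and a bigon around $O_j$. Add
the curves $\beta_j'=\partial D_j$ and $\alpha_j'=\partial E_j$ and the basepoints
$X_j,O_j$ to $\HD_L$, as in Figure \ref{fig:binding}, and call the result $\HD_J$.
A combination of $\Sigma$ and these disks which vanishes at all the $X$'s, or at
all the $O$'s, has the form $\sum n_j(D_j-E_j)$, so it is zero or has both signs.
Thus $\HD_J$ is a diagram, and it encodes $\partial P$, that is, $J\subset-S^3$.

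Let $c_j$ be the corner in $P$ of the bigon around $X_j$, and put
$\x_J=\x_L\cup\{c_1,\dots,c_m\}$. The oriented boundary of the half of this bigon
in $P$ runs along $B_j'$ from $\beta_j'$ to $\alpha_j'$, and so leaves $c_j$ along
$\beta_j'$. Hence the bigon is an outgoing quadrant at $c_j$. The opposite
quadrant is joined along $\{p_j\}\times[0,1/2]$ to the complement of the strips in
$S_{1/2}$, so it lies in the region of $X_0$.

\begin{lemma}\label{lem:top}
The generator $\x_J$ is a cycle, and no generator of $C(\HD_J)$ has larger
Alexander grading.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:top}]
Every outgoing quadrant at a point of $\x_J$ lies in a region containing an $X$.
By \eqref{eqn:corner}, a nonnegative domain which starts at $\x_J$ and avoids
$\Xs$ must end at $\x_J$. It is then periodic, and hence zero. So $\x_J$ is a cycle.

Given $\phi\in\pi_2(\y,\y')$, let $\eta$ be the part of the boundary of its domain
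on the $\beta$ curves, old and new, so that $\partial\eta=\y'-\y$. The net number
of times that $\eta$ exits $P$ is $|\y\cap P|-|\y'\cap P|$. These crossings occur
only on the arcs $\tau_0,\dots,\tau_m$. As we follow $\tau_j$ from $O_j$ to $X_j$,
the multiplicity of $\phi$ rises by one at each exit and falls by one at each
entry. Therefore
\[
A(\y)-A(\y')=\sum_{j=0}^m\big(n_{X_j}(\phi)-n_{O_j}(\phi)\big)
=|\y\cap P|-|\y'\cap P|.
\]
All points of $\x_J$ lie in $P$, so its grading is maximal.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:loss}]
Let $v$ be the image of $[\x_J]$ in $Q$. Once $O_1,\dots,O_m$ are erased, the
basepoints $X_1,\dots,X_m$ are free. Lemma \ref{lem:eraseO}, followed by Lemma
\ref{lem:eraseX} at $c_1,\dots,c_m$, gives
\[
(Q,v)\sim(\HD_J^\circ,\x_J)\sim(\HD_L,\x_L)=(\HFKm(-S^3,K),\Tm(K)).
\]
Since $\Tm(K)\neq0$, it follows that $[\x_J]\neq0$. By Lemma \ref{lem:top}, this
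class lies in the highest Alexander grading in which $\HFLm(-S^3,J)$ is nonzero.
Hence $[\x_J]=\gamma$ and $v=\bar\gamma$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A Reformulation of the GRID Invariant}\label{sec:grid}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now prove the corresponding statement for $\theta$.

\begin{proposition}\label{prop:grid}
$(\HFKm(-S^3,K),\theta(K))\sim(Q,\bar\gamma)$.
\end{proposition}

Let $G$ be any grid whose Legendrian link has transverse pushoff $J$. Deleting the
rows and columns of $B$ leaves a grid $G_K$ whose Legendrian knot has transverse
pushoff $K$. As before, $G^\circ$ denotes $G$ with the $O$'s of $B$ erased. Its
free $X$'s are those of $B$. The cycle $\x^+$ is defined in any grid with some
$O$'s erased, since it depends only on the $X$'s.

\begin{lemma}\label{lem:sublink}
$(G^\circ,\x^+)\sim(G_K,\x^+)$.
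\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:sublink}]
Suppose a $2\times2$ block has $X$'s in its southwest and northeast squares, at
least one of them free. Its center $c$ belongs to $\x^+$ and satisfies the
hypothesis of Lemma \ref{lem:eraseX}. Erasing a free $X$ of the block and the two
circles through $c$ \emph{merges} the block into one square marked $X$, and
$\x^+-\{c\}$ is the cycle $\x^+$ of the smaller grid. So merging and its inverse
preserve the equivalence class of $\x^+$.

Use the inverse move to replace each free $X$ of $G^\circ$ by a block with two
free $X$'s. Then temporarily fill the other two squares of each block with $O$'s:
\[
\begin{array}{|c|}\hline X\\ \hline\end{array}
\quad\longrightarrow\quad
\begin{array}{|c|c|}\hline &X\\ \hline X&\\ \hline\end{array}
\quad\longrightarrow\quad
\begin{array}{|c|c|}\hline O&X\\ \hline X&O\\ \hline\end{array}\,.
\]
The result is an ordinary grid. A column of a block has its markings in adjacent
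rows, and these rows have no markings outside the block. It therefore commutes
with any adjacent column not belonging to that block, and likewise for rows. So
commutations move a block past any column or row. Use them to line up all the
blocks in a diagonal chain which begins immediately northeast of some $X$ of $K$.

Commutations are reversible, so (G3) gives chain maps in both directions which
preserve $\x^+$. These maps survive when we erase the temporary $O$'s by setting
their variables to $1$. Lining up the blocks thus preserves the equivalence class
of $\x^+$ in the grids without those $O$'s. Finally, merge the chain of free $X$'s
into the chosen $X$ of $K$, one at a time. What remains is $G_K$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:grid}]
Let $v$ be the image in $Q$ of $[\x^+]\in H_*(C(G))$. Lemmas \ref{lem:eraseO} and
\ref{lem:sublink} give
\[
(Q,v)\sim(G^\circ,\x^+)\sim(G_K,\x^+)=(\HFKm(-S^3,K),\theta(K)).
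\]
By (G2), it follows that $[\x^+]\neq0$ in $H_*(C(G))$. Since $sl(J)=-\chi(S)$, (G1)
places this class in Alexander grading $(m+1-\chi(S))/2$, which is the grading $a$
of Theorem \ref{thm:fibered}. Hence $[\x^+]=\gamma$ and $v=\bar\gamma$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{LOSS = GRID}\label{sec:lossgrid}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{proof}[Proof of Theorems \ref{thm:trans} and \ref{thm:leg}]
The diagrams $\HD_J$ and $G$ encode the same oriented link, so their homologies
are isomorphic as graded $\F[U,V_1,\dots,V_m]$-modules. Any such isomorphism
preserves $\gamma$, the only nonzero class in the top Alexander grading. The pairs
$(Q,\bar\gamma)$ in Propositions \ref{prop:loss} and \ref{prop:grid} are therefore
isomorphic, and
\[
(\HFKm(-S^3,K),\Tm(K))\sim(\HFKm(-S^3,K),\theta(K)).
\]
Both classes are homogeneous, since each is represented by a single generator. The
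second is nontorsion by (G2), and hence so is the first. Lemma \ref{lem:algebra}
now gives a bigraded automorphism taking $\Tm(K)$ to $\theta(K)$. This proves
Theorem \ref{thm:trans}. Theorem \ref{thm:leg} follows by taking $K$ to be the
transverse pushoff of the given Legendrian knot.
\end{proof}

It remains to justify Remark \ref{rem:hat}. The hat invariants are the images of
the minus invariants under the map $\HFKm\to\HFKh$ induced by setting $U=0$. In
any diagram, the kernel of this map is $U\cdot\HFKm$. The isomorphism above thus
induces a bigraded isomorphism between the images of this map for the two
diagrams, taking $\widehat\Tm(K)$ to $\widehat\theta(K)$. Choosing complements in
each bigrading extends it to all of $\HFKh(-S^3,K)$.

\end{document}
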